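\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ol}{\overline}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal transportation with degenerate densities]
{Second order estimates for optimal transportation with degenerate densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the weak Ma--Trudinger--Wang condition, optimal maps between uniformly $c$-convex domains are known to be smooth when both densities are smooth and positive. We prove that they remain Lipschitz up to the boundary when the source density only satisfies $f\ge0$ and $f^{1/(n-1)}\in C^{1,1}$, and that this exponent is optimal. We also treat densities which vanish on the boundary like powers of the distance.
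\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega,\Omega^*\subset\mathbb R^n$, $n\ge2$, be bounded smooth domains, carrying nonnegative densities $f$, $g$ of the same positive mass. Let $c(x,y)$ be smooth on a product $U\times U^*$ of neighborhoods of $\ol\Omega$ and $\ol{\Omega^*}$. An optimal map $T$ maximizes $\int_\Omega c(x,T(x))f\,dx$ among the maps pushing $f$ forward to $g$. This paper deals with the associated second boundary value problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
\det\big(D^2u-A(x,Du)\big)&=|\det c_{xy}(x,T)|\,\frac{f}{g(T)}\quad\mbox{in }\Omega,\\
T(\ol\Omega)&=\ol{\Omega^*},\qquad T=Y(x,Du),
\end{aligned}\right.
\end{equation}
when $f$ is allowed to vanish. Here $Y$ and $A$ are defined by
\[
c_x(x,Y(x,p))=p,\qquad A(x,p)=c_{xx}(x,Y(x,p)).
\]
The quadratic cost corresponds to $c=x\cdot y$, for which $A=0$ and $T=Du$. Write $A^k_{ij}=\partial_{p_k}A_{ij}$ and $A^{kl}_{ij}=\partial_{p_kp_l}A_{ij}$. We always assume the following standard conditions, the first three on $U\times U^*$.
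\begin{itemize}
\item[(A1)] The maps $y\mapsto c_x(x,y)$ and $x\mapsto c_y(x,y)$ are injective.
\item[(A2)] $\det c_{xy}\ne0$.
\item[(A3w)] $A_{ij}^{kl}\xi_i\xi_j\eta_k\eta_l\ge0$ whenever $\xi\cdot\eta=0$.
\item[(A4)] The domains $c_y(\Omega,y)$, $y\in\ol{\Omega^*}$, and $c_x(x,\Omega^*)$, $x\in\ol\Omega$, are uniformly convex.
\end{itemize}

For positive densities the problem is well understood. Global regularity for the quadratic cost is due to Delano\"e \cite{D}, Caffarelli \cite{C} and Urbas \cite{U}. The assumptions on the domains were later weakened by Chen-Liu-Wang \cite{CLW} and Collins-Tong \cite{CT}. For general costs, the strict form of (A3w) was introduced by Ma-Trudinger-Wang \cite{MTW}; see \cite{HW} for recent boundary results under that condition. Loeper \cite{L} showed that (A3w) is necessary for the continuity of optimal maps. We shall use the theorem of Trudinger-Wang \cite[Theorems 1.1 and 1.2]{TW}, see also \cite[Theorem 12.52]{V}:

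\smallskip
\noindent(TW) \emph{If $f\in C^\infty(\ol\Omega)$ and $g\in C^\infty(\ol{\Omega^*})$ are positive, then the optimal map is a diffeomorphism $T=Y(x,Du)$ of $\ol\Omega$ onto $\ol{\Omega^*}$, where $u\in C^\infty(\ol\Omega)$ solves \eqref{eq} and $D^2u-A(x,Du)>0$ on $\ol\Omega$.}
\smallskip

\noindent The estimates behind this theorem depend on $\inf f$. For the Dirichlet problem of $\det D^2u=f$, in contrast, Guan \cite{G} and Guan-Trudinger-Wang \cite{GTW} obtained global $C^{1,1}$ bounds from the condition
\begin{equation}\label{cond}
f\ge0,\qquad f^{1/(n-1)}\in C^{1,1}(\ol\Omega),
\end{equation}
and an example of Wang \cite{W} shows that the exponent is sharp. This raises the question whether \eqref{cond} also gives the global $C^{1,1}$ estimate for \eqref{eq}, that is, whether the optimal map is Lipschitz on $\ol\Omega$. To our knowledge the question has been open even for the quadratic cost.

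The closest results are the following. B{\l}ocki \cite{B} proved interior estimates for $\det D^2u=f$ under conditions of the type \eqref{cond}. Under the strict form of (A3w), Loeper \cite{L} obtained H\"older continuity of $T$ with no lower bound on $f$. For the quadratic cost, Jhaveri-Savin \cite{JS} proved global H\"older continuity for doubling densities. They also found the precise boundary regularity for densities which are positive inside and behave like powers of the distance to the boundary, on uniformly convex domains in the plane. Degenerate homogeneous densities on cones are studied in \cite{CT}.

Our first theorem answers the question for all costs satisfying (A3w).

\begin{theorem}\label{main1}
Suppose \textup{(A1)--(A4)} and \eqref{cond} hold, and $0<g\in C^{1,1}(\ol{\Omega^*})$. Then the optimal map is given by $T=Y(x,Du)$ with $u\in C^{1,1}(\ol\Omega)$, it maps $\ol\Omega$ onto $\ol{\Omega^*}$ and $\partial\Omega$ onto $\partial\Omega^*$, and
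\begin{equation}\label{est}
|Du|_{C^{0,1}(\ol\Omega)}+|T|_{C^{0,1}(\ol\Omega)}\le C,
\end{equation}
where $C$ depends only on $n$, $c$, $\Omega$, $\Omega^*$, $|f^{1/(n-1)}|_{C^{1,1}(\ol\Omega)}$ and $|\log g|_{C^{1,1}(\ol{\Omega^*})}$.
\end{theorem}

Nothing is assumed about the zero set of $f$, which may meet $\partial\Omega$ in any way. Still, \eqref{cond} excludes densities which vanish on the boundary to order less than $n-1$. These are covered by the next theorem, which contains Theorem \ref{main1}. Fix smooth positive functions $d$ on $\Omega$ and $d^*$ on $\Omega^*$ which agree with the distance to the boundary near the boundary.

\begin{theorem}\label{main2}
Suppose \textup{(A1)--(A4)} hold, $\alpha\ge\beta\ge0$, and
\[
f=d^{\alpha}\varphi^{\,n-1+\beta},\qquad g=(d^*)^\beta g_0,
\]
where $\varphi\ge0$ is Lipschitz, $g_0>0$, and for some constant $\Lambda\ge1$,
\begin{equation}\label{data}
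\begin{gathered}
\varphi+|D\varphi|\le\Lambda,\qquad D^2\varphi\ge-\Lambda I\ \mbox{ in }\mathcal D'(\Omega),\qquad |\log g_0|_{C^{1,1}(\ol{\Omega^*})}\le\Lambda,\\
\mbox{and, only if }\beta>0,\quad \varphi\ge1/\Lambda\ \mbox{ on }\partial\Omega.
\end{gathered}
\end{equation}
Then the conclusions of Theorem \ref{main1} hold, with $C$ depending only on $n$, $c$, $\Omega$, $\Omega^*$, $\alpha$, $\beta$ and $\Lambda$.
\end{theorem}

\begin{corollary}\label{cor}
Suppose \textup{(A1)--(A4)} hold, $f=d^\alpha f_0$ and $g=(d^*)^\beta g_0$, with $\alpha\ge\beta\ge0$ and $0<g_0\in C^{1,1}(\ol{\Omega^*})$. The optimal map is Lipschitz on $\ol\Omega$ in each of the following cases:
\begin{itemize}
\item[(i)] $n=2$, $\beta=0$ and $0\le f_0\in C^{1,1}(\ol\Omega)$;
\item[(ii)] $n=3$, $\beta=0$, and $f_0$ is nonnegative and $C^{3,1}$ in a neighborhood of $\ol\Omega$;
\item[(iii)] $n\ge2$ and $0<f_0\in C^{1,1}(\ol\Omega)$. If also $\alpha=\beta$, the map is bi-Lipschitz.
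\end{itemize}
\end{corollary}

In Section 8 we show that the power $n-1$ in Theorem \ref{main1} cannot be replaced by any smaller one, and that the restriction $\alpha\ge\beta$ is necessary. For $\beta>0$ we do not claim that the power $n-1+\beta$ is optimal. For the quadratic cost in the plane, \cite{JS} gives more than (iii), from less regular data.

Our starting point is an idea of Jiao-Wang \cite[Sections 4 and 5]{JW} for degenerate $k$-Hessian equations. A steep barrier can touch a first derivative of $u$ only at a point where the Hessian is large. At such a point the Newton-Maclaurin inequality makes the trace of the linearized operator dominate the singular term coming from $Df$. We use this to prove the two boundary estimates of \cite{U,TW} without a lower bound on $f$: strict obliqueness (Lemma \ref{obl}) and the bound in the oblique direction (Lemma \ref{normal}).

There are two further difficulties. First, the obliqueness proofs in \cite{U,TW} pass to the dual problem, whose right hand side is now unbounded. We avoid this by minimizing one function which contains the defining functions of both domains. Second, differentiating $d^\alpha$ twice produces a term of size $d^{-2}$ with the wrong sign. We therefore maximize the tangential and the full second derivatives simultaneously. In the tangential case the bad term is absent. In the other case it is absorbed by the gradient of the quotient of the two defining functions.

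The paper is arranged as follows. Section 2 sets up the regularized problem and its linearization. Sections 3 and 4 contain the two boundary estimates. In Section 5 we derive a differential inequality for second derivatives, and in Section 6 the global estimate. The theorems are proved in Section 7, and the examples are given in Section 8.

\section{The linearized operator}

Let $\mathcal K=\{(x,c_x(x,y)):x\in\ol\Omega,\ y\in\ol{\Omega^*}\}$. Differentiating $c_{xx}=A(x,c_x)$ in $y$, we see that for fixed $y$ the components of $q=c_y(x,y)$ satisfy
\begin{equation}\label{q}
q_{ij}=A_{ij}^k\,q_k .
\end{equation}
Hence $v_{ij}-A^k_{ij}v_k$ is the pullback of the Hessian of $v$ in the coordinates $q$.

Choose smooth functions $\rho$ on $\ol\Omega$ and $\rho^*$ on $\ol{\Omega^*}$, with values in $(0,1/2]$ in the interior, equal to $d-N_0d^2$ and $d^*-N_0(d^*)^2$ near the boundaries. Put $G(x,p)=\rho^*(Y(x,p))$. By (A4), if $N_0$ is large there are $\delta,\kappa_1\in(0,1)$ such that on $\mathcal K$,
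\begin{equation}\label{def}
\begin{aligned}
|D\rho|\ge\kappa_1,\qquad \{\rho_{ij}-A^k_{ij}\rho_k\}&\le-\kappa_1I&&\mbox{if }\rho\le\delta,\\
|G_p|\ge\kappa_1,\qquad G_{pp}&\le-\kappa_1I&&\mbox{if }G\le\delta .
\end{aligned}
\end{equation}
Splitting $\eta$ into its components parallel and orthogonal to $\xi$, we get from (A3w)
\begin{equation}\label{mtw}
A^{kl}_{ij}\xi_i\xi_j\eta_k\eta_l\ge-C|\xi||\eta||\xi\cdot\eta|\quad\mbox{on }\mathcal K,\mbox{ for all }\xi,\eta .
\end{equation}

In Sections 2 to 6 we let $m=n-1+\beta$ and consider the densities
\begin{equation}\label{reg}
f=(\rho+\e)^\alpha\varphi^m,\qquad g=(\rho^*+\e^*)^\beta g_0,\qquad 0<\e\le\e^*\le1/2,
\end{equation}
of equal mass, where $\varphi$ and $g_0$ are smooth and positive on the closed domains and satisfy \eqref{data}. The letters $C$ and $\kappa$ denote positive constants depending only on $n,c,\Omega,\Omega^*,\alpha,\beta,\Lambda$, and $O(\cdot)$ is understood in the same way. Note that $1\le\Lambda/\varphi$.

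Let $u$ be given by (TW). Since $(x,Du)\in\mathcal K$, after adding a constant we have $|u|+|Du|\le C$. Define
\begin{gather*}
w=D^2u-A(x,Du),\qquad H=G(x,Du),\qquad X=G_p(x,Du),\\
\chi=X\cdot D\rho,\qquad r=\rho+\e,\qquad r^*=H+\e^* .
\end{gather*}
Then $r\le1$, $H>0$ in $\Omega$, $H=0$ on $\partial\Omega$, and \eqref{eq} reads
\begin{equation}\label{log}
\log\det w=\alpha\log r-\beta\log r^*+m\log\varphi+b(x,Du),
\end{equation}
where $|b|_{C^2(\mathcal K)}\le C$. With $\{w^{ij}\}=w^{-1}$, the linearized operator is
\[
Lv=w^{ij}(v_{ij}-A^k_{ij}v_k)+\Big(\frac{\beta}{r^*}X-b_p\Big)\cdot Dv .
\]
We write $\langle\xi,\eta\rangle_w=w^{ij}\xi_i\eta_j$ and $|\xi|^2_w=\langle\xi,\xi\rangle_w$. Let $\lambda$ be the largest eigenvalue of $w$, and
\[
M=\max_{\ol\Omega}\lambda,\qquad \F=\sum_iw^{ii},\qquad \F^*=\F+\frac\beta{r^*}.
\]
Since $\F^{n-1}\ge\lambda/\det w$, equation \eqref{log} gives
\begin{equation}\label{nm0}
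\F^{n-1}\ge\kappa\lambda\,(r^*)^\beta r^{-\alpha}\varphi^{-m}.
\end{equation}
Multiplying by $(r^*)^{-\beta}$ and taking the $m$-th root, we obtain
\begin{equation}\label{nm}
\F^*\ge\kappa\,\frac{\lambda^{1/m}}{r^{\alpha/m}\varphi}\ge\kappa\,\frac{\lambda^{1/m}}{\varphi}.
\end{equation}
This is our substitute for the Newton-Maclaurin inequality in \cite{JW}.

For a function $h(x,p)$, let $\nabla_ih=h_{x_i}+A_{ik}h_{p_k}$ be its derivative in $x_i$ with $y=Y(x,p)$ held fixed. When $h$ is evaluated at $p=Du$, its total derivative is $Dh=\nabla h+wh_p$. In particular $\nabla G=0$, so that
\begin{equation}\label{DH}
DH=wX.
\end{equation}
Since $\nabla_kA_{ij}=c_{x_ix_jx_k}$ is symmetric in all indices,
\begin{equation}\label{cod}
D_jw_{ik}-D_kw_{ij}=A^l_{ij}w_{lk}-A^l_{ik}w_{lj}.
\end{equation}

\begin{lemma}\label{formula}
For a fixed smooth function $h(x,p)$, evaluated at $p=Du$,
\[
Lh=w^{ij}(\nabla_j\nabla_ih-A^l_{ij}\nabla_lh)+h_{p_kp_l}w_{kl}
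+\frac\alpha r\,h_p\cdot D\rho+\frac\beta{r^*}\,X\cdot\nabla h+O\Big(\frac1\varphi\Big).
\]
If $h$ does not depend on $p$, the error is $O(1)$.
\end{lemma}

\begin{proof}
Differentiating $D_ih=\nabla_ih+w_{ik}h_{p_k}$, we get
\[
w^{ij}D_{ij}h=w^{ij}\nabla_j\nabla_ih+h_{p_kp_l}w_{kl}+w^{ij}D_jw_{ik}\,h_{p_k}+O(1).
\]
By \eqref{cod}, the third term equals $h_p\cdot D\log\det w+w^{ij}A^l_{ij}(wh_p)_l+O(1)$. Thus
\[
w^{ij}(D_{ij}h-A^l_{ij}D_lh)=w^{ij}(\nabla_j\nabla_ih-A^l_{ij}\nabla_lh)+h_{p_kp_l}w_{kl}+h_p\cdot D\log\det w+O(1).
\]
By \eqref{log} and \eqref{DH},
\[
D\log\det w=\frac\alpha rD\rho+m\frac{D\varphi}{\varphi}+\nabla b-w\Big(\frac\beta{r^*}X-b_p\Big).
\]
Adding $(\beta X/r^*-b_p)\cdot(\nabla h+wh_p)$ gives the formula. The last assertion is clear from the definition of $L$.
\end{proof}

In particular,
\begin{align}
L\rho&=w^{ij}(\rho_{ij}-A^l_{ij}\rho_l)+\frac{\beta\chi}{r^*}+O(1),\label{Lrho}\\
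LH&=G_{p_kp_l}w_{kl}+\frac{\alpha\chi}{r}+O\Big(\frac1\varphi\Big).\label{LH}
\end{align}

\begin{lemma}\label{aux}
There is a smooth function $\Phi$ on $\ol\Omega$ with $|\Phi|\le C$, $|D\Phi|\le C(1+\lambda)$, $|X\cdot D\Phi|\le C(1+|wX|)$ and
\[
L\Phi\ge\lambda+\F+\frac\alpha r-C\Big(\frac1\varphi+\frac\beta{r^*}\Big).
\]
\end{lemma}

\begin{proof}
Let $h=\frac12|p+N_1D\rho|^2$, with $N_1$ so large that $h_p\cdot D\rho\ge1$ on $\mathcal K\cap\{\rho\le\delta\}$. Since $1/r\le C$ where $\rho\ge\delta$, Lemma \ref{formula} gives
\[
Lh\ge\lambda+\frac\alpha r-C\Big(\F+\frac1\varphi+\frac\beta{r^*}\Big).
\]
To compensate for $\F$ we use the barrier of Jiang-Trudinger \cite{JT}. Fix $y_0\in\Omega^*$, and let $q=c_y(x,y_0)$ and $\bar u=c(x,y_0)+\frac\tau2|q|^2$. By \eqref{q},
\[
\bar w:=D^2\bar u-A(x,D\bar u)=\tau(Dq)^{t}Dq+O(\tau^2).
\]
Fix $\tau>0$ so small that $\bar w\ge\kappa I$ and $(x,D\bar u)\in\mathcal K$. Put $v=\bar u-u$. By (A4), the segment $p_t=Du+tDv$, $0\le t\le1$, lies in $c_x(x,\ol{\Omega^*})$. Taylor's formula and \eqref{mtw}, applied to the eigenvectors of $w$, yield
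\[
\begin{aligned}
w^{ij}(v_{ij}-A^k_{ij}v_k)&=w^{ij}\bar w_{ij}-n+\int_0^1(1-t)\,w^{ij}A^{kl}_{ij}(x,p_t)v_kv_l\,dt\\
&\ge\kappa\F-n-C\F^{1/2}|Dv|_w .
\end{aligned}
\]
Since $Le^{N_2v}=N_2e^{N_2v}(Lv+N_2|Dv|_w^2)$, a fixed large $N_2$ gives $Le^{N_2v}\ge\kappa\F-C(1+\beta/r^*)$. Take $\Phi=h+N_3e^{N_2v}$ with $N_3$ large. The bounds on $D\Phi$ follow from $Dh=\nabla h+wh_p$.
\end{proof}

\section{An obliqueness inequality near the boundary}

Since $H$ vanishes on $\partial\Omega$ and is positive inside, \eqref{DH} gives
\begin{equation}\label{mu}
wX=\mu D\rho\quad\mbox{on }\partial\Omega,\qquad\mu\ge0 .
\end{equation}
Hence $\mu\chi=w(X,X)>0$, so $\chi>0$ and $X$ points into $\Omega$. In this section we make this quantitative.

\begin{lemma}\label{obl}
There are positive constants $\e_0$, $\delta_1$, $\kappa$ such that if $\e^*\le\e_0$, then $\chi\ge\kappa$ at all points where $\rho\le\delta_1$ and $H\le\delta_1$.
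\end{lemma}

\begin{proof}
Regard $\chi=G_p\cdot D\rho$ as a function of $(x,p)$. Differentiating $\nabla_iG=0$ in $p_k$ gives $\nabla_iG_{p_k}=-A^k_{il}G_{p_l}$. Therefore, as in \cite{U,TW},
\begin{equation}\label{sign}
\begin{aligned}
X\cdot\nabla\chi&=(\rho_{ij}-A^k_{ij}\rho_k)X_iX_j\le-3\sigma,\\
\chi_p\cdot D\rho&=G_{p_kp_l}\rho_k\rho_l\le-3\sigma
\end{aligned}
\end{equation}
where $\rho,H\le\delta$, with $\sigma=\kappa_1^3/3$. Consider
\[
Z=\chi+K_1\rho+K_2H,
\]
where $K_1\ge K_2\ge1$ are large constants to be chosen, and let $\e_0=\sigma/(K_1K_2)$. It suffices to prove $Z\ge\sigma/K_1$ on $\ol\Omega$.

Suppose instead that $Z<\sigma/K_1$ at its minimum point $x_0$. At $x_0$ we have $K_1\rho+K_2H\le C$, so $\rho,H\le\delta$ if $K_2$ is large. Also
\begin{equation}\label{chi}
K_2\chi\le\sigma,\qquad K_1\chi\le\sigma-K_1K_2H\le2\sigma-K_1K_2r^* .
\end{equation}

\textbf{Case (i).} $x_0\in\partial\Omega$. By \eqref{mu}, \eqref{sign} and \eqref{chi},
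\[
0\le X\cdot DZ=(X\cdot\nabla\chi+K_1\chi)+\mu\,(\chi_p\cdot D\rho+K_2\chi)<0,
\]
which is impossible.

\textbf{Case (ii).} $x_0\in\Omega$. From $DZ=0$ we get
\[
\kappa_1K_1\le|D\chi|+K_2|wX|\le C+CK_2\lambda .
\]
So $\lambda\ge\kappa K_1/K_2$ when $K_1$ is large, and \eqref{nm} gives
\begin{equation}\label{big}
\F^*\ge\kappa(K_1/K_2)^{1/m}\varphi^{-1}.
\end{equation}
By Lemma \ref{formula}, \eqref{Lrho}, \eqref{LH}, \eqref{def} and \eqref{sign},
\[
\begin{aligned}
0\le LZ\le{}&(C-\kappa_1K_1)\F+(C-\kappa_1K_2)\lambda+\frac\alpha r(K_2\chi-3\sigma)\\
&+\frac\beta{r^*}(K_1\chi-3\sigma)+\frac{CK_2}\varphi+CK_1 .
\end{aligned}
\]
For large $K_2$, \eqref{chi} then implies
\[
0\le-\frac{\kappa_1}2K_1\F-\frac{\sigma\beta}{r^*}-\beta K_1K_2+\frac{CK_2}\varphi+CK_1 .
\]
If $\beta=0$, the right hand side is at most $K_1(-\kappa\F^*+C/\varphi)$. If $\beta>0$, we also require $\beta K_2\ge C$, and it is at most $-\kappa\F^*+CK_2/\varphi$. In both cases, with $K_2$ fixed, it is negative for large $K_1$ by \eqref{big}. This contradiction proves the lemma.
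\end{proof}

From now on we assume $\e^*\le\e_0$ and decrease $\delta$ so that $\delta\le\delta_1$.

\section{Estimates in the oblique direction}

In this section and in Section 6 we assume in addition that
\begin{equation}\label{epsM}
\e M\le\e^*\quad\mbox{if }\beta>0 .
\end{equation}
This will be arranged in Section 7. Let $\theta=\frac{n-2}{n-1}$.

\begin{lemma}\label{normal}
There is a constant $K_3\ge1$ such that if $M\ge K_3^{n-1}$, then
\[
H\le Q\rho\quad\mbox{on }\ol\Omega,\qquad\mbox{where }Q:=K_3M^\theta .
\]
Consequently,
\begin{equation}\label{wX}
|wX|+w(X,X)\le CQ\quad\mbox{on }\partial\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Note that $K_3\le Q\le M$. Suppose $H-Q\rho$ has a positive maximum. It is attained at an interior point, where $\rho<1/Q\le\delta$ if $K_3$ is large. At this point $wX=QD\rho$, and so
\[
\lambda\ge\kappa K_3,\qquad\chi=Q|D\rho|_w^2>0 .
\]
If $\beta>0$, then $r^*\ge Q\rho+M\e\ge Qr$ by \eqref{epsM}. Since $\alpha\ge\beta$ and $r\le1$, for every $\beta\ge0$ we have
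\[
\frac\alpha r-\frac{Q\beta}{r^*}\ge0,\qquad(r^*)^\beta r^{-\alpha}\ge1 .
\]
As $m\ge n-1$, \eqref{nm0} now gives $\F\ge\kappa\lambda^{1/(n-1)}/\varphi$. Hence
\[
\lambda\le M^\theta\lambda^{1/(n-1)}\le CM^\theta\F,\qquad\frac1\varphi\le CK_3^{-1/(n-1)}\F .
\]
By \eqref{Lrho}, \eqref{LH} and \eqref{def},
\[
0\ge L(H-Q\rho)\ge\kappa_1Q\F-C\lambda-\frac{CQ}\varphi
\ge Q\F\Big(\kappa_1-\frac C{K_3}-\frac{C}{K_3^{1/(n-1)}}\Big),
\]
a contradiction for large $K_3$. Thus $H\le Q\rho$. It follows that $\mu\le Q$ in \eqref{mu}, which gives \eqref{wX}.
\end{proof}

\section{A differential inequality for second order derivatives}

We shall need curvilinear coordinates in $x$. Under a change of coordinates $x=x(z)$, the matrix $w$ and the array $A_{ij}^{kl}$ transform as tensors, $p$ as a covector and $X$ as a vector. The functions $H,r,r^*,\varphi$ are scalars, and \eqref{log} keeps its form, with $2\log|\det\partial_zx|$ added to $b$. The operator $L$, being the linearization of \eqref{log}, is unchanged. We only use rotations, and finitely many fixed smooth charts followed by rotations. In such coordinates \eqref{mtw}, \eqref{def} and \eqref{data} hold with other constants, and $\lambda$, $\F$ change by bounded factors.

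\begin{lemma}\label{third}
Suppose that $1\le\lambda\le\Theta w_{11}$ at some point, in coordinates as above. Then at this point, with constants depending also on $\Theta$,
\begin{equation}\label{Llog}
L\log w_{11}\ge\frac{\kappa\beta\lambda}{r^*}-C\Big(\lambda+\F^*+\frac\alpha r+\frac1\varphi\Big)-C\mathcal E,
\end{equation}
where
\[
\mathcal E=\frac1\lambda\Big(\frac{\alpha\rho_1^2}{r^2}+\frac{\alpha|\rho_1|}{r\varphi}+\frac{|D_1\log w_{11}|}{\varphi}\Big).
\]
If the point lies on $\partial\Omega$ and $\rho$ is the $n$-th coordinate, then also
\begin{equation}\label{Xlog}
X\cdot D\log w_{11}\ge\kappa\lambda-C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=we_1$, so that $\kappa\lambda\le w_{11}\le|\eta|\le C\lambda$. Since $u_{k1}=\eta_k+O(1)$,
\begin{align}
D_{11}w_{ij}&=u_{11ij}-A^k_{ij}u_{11k}-A^{kl}_{ij}\eta_k\eta_l+O(\lambda),\notag\\
D_{11}H&=X\cdot Du_{11}+G_{pp}(\eta,\eta)+O(\lambda),\label{H11}\\
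D_{11}b&=b_p\cdot Du_{11}+O(\lambda^2).\notag
\end{align}
In the situation of \eqref{Xlog} we have $D_{11}H=0$. Since $Du_{11}=Dw_{11}+O(\lambda)$, \eqref{Xlog} follows from \eqref{H11} and \eqref{def}.

We turn to \eqref{Llog}. If $\xi$ is a unit eigenvector of $w$ with eigenvalue $\lambda_\xi$, then $|\xi\cdot\eta|\le\lambda_\xi$. So \eqref{mtw} gives $w^{ij}A^{kl}_{ij}\eta_k\eta_l\ge-C\lambda$. Considering separately $H\le\delta$ and $H>\delta$, we also have
\[
-\frac{G_{pp}(\eta,\eta)}{r^*}\ge\frac{\kappa\lambda^2}{r^*}-C\lambda^2 .
\]
Let $P=w^{-1/2}(D_1w)w^{-1/2}$. Differentiating \eqref{log} twice, we obtain
\[
Lu_{11}\ge|P|^2+\frac{\beta(D_1H)^2}{(r^*)^2}+m(\log\varphi)_{11}+\alpha(\log r)_{11}+\frac{\kappa\beta\lambda^2}{r^*}-C\lambda(\lambda+\F^*).
\]
By Lemma \ref{formula}, $|LA_{11}|\le C(\lambda+\F^*+\alpha/r+1/\varphi)$. Using the lower bound for $D^2\varphi$, we arrive at
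\begin{equation}\label{Lw}
\begin{aligned}
Lw_{11}\ge{}&|P|^2+\frac{\beta(D_1H)^2}{(r^*)^2}-\frac{m\varphi_1^2}{\varphi^2}-\frac{\alpha\rho_1^2}{r^2}+\frac{\kappa\beta\lambda^2}{r^*}\\
&-C\lambda\Big(\lambda+\F^*+\frac\alpha r+\frac1\varphi\Big).
\end{aligned}
\end{equation}

Next we split $|P|^2$. Let $e$ be the unit vector $w^{1/2}e_1/\sqrt{w_{11}}$. Write $Pe=P_{ee}e+\omega$ with $\omega\perp e$, and let $P'$ be the block of $P$ on $e^\perp$. Then
\[
P_{ee}=D_1\log w_{11},\qquad|P|^2=P_{ee}^2+2|\omega|^2+|P'|^2 .
\]
The vector $E_i=D_iw_{11}-D_1w_{1i}$ satisfies $E_1=0$, and $|E|\le C\lambda$ by \eqref{cod}. So $\zeta=w^{-1/2}E/\sqrt{w_{11}}$ is orthogonal to $e$, and $|\zeta|^2\le C\lambda\F$. Therefore
\begin{equation}\label{grad}
\frac{|Dw_{11}|_w^2}{w_{11}}=|Pe+\zeta|^2=P_{ee}^2+|\omega+\zeta|^2\le|P|^2-|P'|^2+C\lambda\F .
\end{equation}

The block $P'$ is still available, and we use it in the spirit of \cite{G}. Differentiating \eqref{log} once gives
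\[
\tr P'+\frac{\beta D_1H}{r^*}=\frac{m\varphi_1}\varphi+R,\qquad R=\frac{\alpha\rho_1}r+D_1b-D_1\log w_{11}.
\]
Since $P'$ has size $n-1$ and $m=n-1+\beta$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{cs}
|P'|^2+\frac{\beta(D_1H)^2}{(r^*)^2}\ge\frac1m\Big(\frac{m\varphi_1}\varphi+R\Big)^2\ge\frac{m\varphi_1^2}{\varphi^2}-\frac{C|R|}\varphi .
\end{equation}
Finally, $w_{11}L\log w_{11}=Lw_{11}-|Dw_{11}|_w^2/w_{11}$ and $|D_1b|\le C\lambda$. Combining \eqref{Lw}, \eqref{grad} and \eqref{cs}, we get \eqref{Llog}.
\end{proof}

\section{Global second order estimates}

We can now prove the a priori bound.

\begin{proposition}\label{apriori}
If $\e^*\le\e_0$ and \eqref{epsM} holds, then $M\le C$.
\end{proposition}

\begin{proof}
We may assume $M\ge K_3^{n-1}$. By Lemma \ref{normal},
\[
s:=\frac H{Qr}
\]
takes values in $[0,1]$. Let $\gamma=\min\{\alpha/m,1/2\}$ and
\[
\psi=\begin{cases}0&\mbox{if }\alpha=0,\\ s^2+1-r^\gamma&\mbox{if }\alpha>0=\beta,\\ s^2&\mbox{if }\beta>0,\end{cases}
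\]
so that $0\le\psi\le2$. On $\{\rho\le\delta\}$ define
\[
\lambda'=\max\{w(\xi,\xi):|\xi|=1,\ \xi\cdot D\rho=0\}.
\]
Where $\rho,H\le\delta$, Lemma \ref{obl} shows that every unit vector can be written as $\xi+aX$ with $\xi\cdot D\rho=0$ and $|\xi|+|a|\le C$. Hence
\begin{equation}\label{split}
\lambda\le C_0\big(\lambda'+w(X,X)\big)\quad\mbox{where }\rho,H\le\delta .
\end{equation}
Fix $N>0$ with $C_0e^{3-N/2}\le1/2$, and consider the two test functions
\[
\begin{aligned}
V&=\log\lambda+K\Phi+\psi-N&&\mbox{on }\ol\Omega,\\
W&=\log\lambda'+K\Phi-(N+1)\rho/\delta&&\mbox{on }\{\rho\le\delta\},
\end{aligned}
\]
where $K$ is a large constant to be determined. Below, $C$ and $\kappa$ are independent of $K$, while $C_K$ may depend on it.

Let the larger of $\max V$ and $\max W$ be attained at $x_0$. All computations are made at $x_0$. Since $\Phi$ and $\psi$ are bounded, $\lambda\ge M/C_K$. We shall reach a contradiction if $M$ is large enough in terms of $K$. As $\theta<1$, we may thus assume that $\lambda$ and $\lambda/Q$ exceed any given $C_K$. By \eqref{nm}, for any given $C_K$ we then have
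\begin{equation}\label{absorb}
C_K+\frac{C_K}\varphi\le\F^* .
\end{equation}
The term $\kappa\beta\lambda/r^*$ in \eqref{Llog} likewise dominates $C_K\beta/r^*$. So Lemmas \ref{aux} and \ref{third} give, for large $K$,
\begin{equation}\label{key}
L(\log w_{11}+K\Phi)\ge\frac K2\Big(\lambda+\F^*+\frac\alpha r\Big)-C\mathcal E
\end{equation}
in any of our coordinate systems in which $\lambda\le Cw_{11}$.

\textbf{Case 1.} The larger maximum is $W(x_0)$. From $W(x_0)\ge V(x_0)$,
\[
\log\lambda'\ge\log\lambda-N+(N+1)\rho/\delta .
\]
Since $\lambda'\le\lambda$, it follows that $\rho<\delta$ and $\lambda\le e^N\lambda'$. Choose coordinates $z$ near $x_0$ with $z_n=\rho$, such that $\partial_{z_1}$ at $x_0$ points in a direction realizing $\lambda'$. Then $\rho_1\equiv0$, and
\[
\widetilde W=\log w_{11}-2\log|\partial_{z_1}|+K\Phi-(N+1)\rho/\delta
\]
has a local maximum at $x_0$, because $\widetilde W\le W$ with equality at $x_0$.

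If $x_0\in\partial\Omega$, then by \eqref{Xlog}, Lemma \ref{aux} and \eqref{wX},
\[
0\ge X\cdot D\widetilde W\ge\kappa\lambda-C_KQ>0 .
\]
If $x_0\in\Omega$, then $D\widetilde W=0$ gives $|D_1\log w_{11}|\le C_K\lambda$, and so $\mathcal E\le C_K/\varphi$. The operator $L$ applied to a fixed smooth function of $x$ is $O(1+\F^*)$. By \eqref{key} and \eqref{absorb},
\[
0\ge L\widetilde W\ge\Big(\frac K2-C\Big)\F^*>0
\]
for large $K$. Hence Case 1 cannot occur.

\textbf{Case 2.} The larger maximum is $V(x_0)$. If $\rho\le\delta/2$ at $x_0$, then $W(x_0)\le V(x_0)$ gives $\lambda'\le e^{3-N/2}\lambda$. By \eqref{split} and the choice of $N$,
\begin{equation}\label{XX}
w(X,X)\ge\frac\lambda{2C_0}\quad\mbox{if }\rho\le\delta/2\mbox{ and }H\le\delta\mbox{ at }x_0 .
\end{equation}
In view of \eqref{wX}, this excludes $x_0\in\partial\Omega$. Rotate the coordinates so that $w_{11}=\lambda$ at $x_0$. Then $\log w_{11}+K\Phi+\psi$ has an interior maximum at $x_0$, and
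\[
|D_1\log w_{11}|\le C_K\lambda+|D\psi| .
\]
If $\alpha=0$, then $\mathcal E\le C_K/\varphi$ and \eqref{key} is contradicted as before.

Suppose $\alpha>0$, and put $t=1/(Qr)$. By \eqref{DH},
\begin{equation}\label{Ds}
Ds=t\,(wX-Qs\,D\rho).
\end{equation}
Thus $|D\psi|\le C\lambda/r$. Since $1/(\lambda r^2)\le Qt^2$, we obtain
\[
\mathcal E\le CQt^2+\frac C{r\varphi}+\frac{C_K}\varphi .
\]
So \eqref{key} and \eqref{absorb} imply
\begin{equation}\label{step}
0\ge L\psi+\frac K3\Big(\lambda+\F^*+\frac\alpha r\Big)-CQt^2-\frac C{r\varphi}.
\end{equation}

We now estimate $L(s^2)=2|Ds|_w^2+2sLs$. By \eqref{Ds},
\[
|Ds|_w^2\ge t^2\big(w(X,X)-CQ\big),\qquad
\langle Ds,D\rho\rangle_w=t\big(\chi-Qs|D\rho|^2_w\big)\le Ct .
\]
Applying $L$ to $H=Qrs$, we find
\[
Ls=t\,LH-\frac srL\rho-\frac2r\langle Ds,D\rho\rangle_w .
\]
By \eqref{LH}, $LH\ge-C(\lambda+1/r+1/\varphi)$. By \eqref{Lrho} and \eqref{def}, treating $\rho\le\delta$ and $\rho>\delta$ separately, $L\rho\le C(r\F+1+\beta/r^*)$. Since $s/r^*\le t$, $t/r=Qt^2$ and $t\le1/r$, these inequalities give
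\[
L(s^2)\ge t^2\big(2w(X,X)-CQ\big)-Ct\lambda-C\F-\frac C{r\varphi}.
\]
Inserting this in \eqref{step}, for large $K$ we get
\begin{equation}\label{last}
0\ge t^2\big(2w(X,X)-CQ\big)-Ct\lambda+\frac K4\lambda+J,
\end{equation}
where
\[
J=\frac K4\Big(\F^*+\frac\alpha r\Big)+L(\psi-s^2)-\frac C{r\varphi}.
\]

We claim that $J\ge0$ for large $K$. If $\beta>0$, then $\psi=s^2$, and by \eqref{data} $\varphi\ge1/(2\Lambda)$ in a fixed neighborhood of $\partial\Omega$. Hence $1/(r\varphi)\le C(1/r+1/\varphi)$, and the claim follows from \eqref{absorb}. If $\beta=0$, then $\F=\F^*$ is large, so $L\rho\le-\kappa\F^*$ where $\rho\le\delta$. Using the concavity of $r\mapsto r^\gamma$, \eqref{nm} and $\gamma\le\alpha/m$, we have
\[
L(-r^\gamma)\ge-\gamma r^{\gamma-1}L\rho\ge\kappa r^{\gamma-1}\F^*-C\F^*\ge\frac{\kappa\lambda^{1/m}}{r\varphi}-C\F^* .
\]
Since $\lambda$ is large, the claim follows again.

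It remains to examine the other terms in \eqref{last}. If $Qr\ge\delta/2$, then $t\le C$, and \eqref{last} gives $0\ge(K/4-C)\lambda$. If $Qr<\delta/2$, then $\rho<\delta/2$ and $H\le Q\rho<\delta$. So \eqref{XX} applies, and since $\lambda/Q$ is large, \eqref{last} gives
\[
0\ge\lambda\Big(\kappa t^2-Ct+\frac K4\Big).
\]
Both inequalities are false if $K$ is large. We fix $K$ accordingly and conclude that $M\le C_K$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
It suffices to prove Theorem \ref{main2}. The quotients $\rho/d$ and $\rho^*/d^*$ are smooth and positive up to the boundary. After enlarging $\Lambda$, we may therefore replace $d,d^*$ by $\rho,\rho^*$.

Let $\Xi_\tau$ be the flow of the vector field $D\rho$. For small $\tau>0$ it maps $\ol\Omega$ into a compact subset of $\Omega$, and $\Xi_\tau$ tends to the identity in $C^2$ as $\tau\to0$. Mollify $\varphi$ at a scale smaller than the distance from $\Xi_\tau(\ol\Omega)$ to $\partial\Omega$, compose with $\Xi_\tau$, and add $\tau$. Treat $\log g_0$ in the same way on $\Omega^*$. This gives smooth positive functions $\varphi_\tau$, $g_{0,\tau}$ which converge uniformly to $\varphi$, $g_0$ and satisfy \eqref{data} with $C\Lambda$ in place of $\Lambda$.

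Form the densities \eqref{reg} from these functions, with $\e^*=\tau$ and $0<\e\le\tau$. To make the masses equal, multiply $\varphi_\tau$ by a constant; this constant tends to $1$ as $\tau\to0$, uniformly in $\e$. Let $M(\tau,\e)$ be the corresponding value of $M$.

If $\beta=0$, Proposition \ref{apriori} gives $M(\tau,\e)\le C$ for small $\tau$. If $\beta>0$, fix a small $\tau$. The same densities then satisfy the hypotheses with $\beta=0$, if we take $(\rho^*+\tau)^\beta g_{0,\tau}$ for $g_0$ and $\varphi_\tau^{m/(n-1)}$ for $\varphi$. The new constant $\Lambda$ depends on $\tau$ but not on $\e$, and $\e^*$ plays no role when $\beta=0$. Hence $M(\tau,\e)\le C(\tau)$ for all small $\e$. Choose $\e$ so small that also $\e\,C(\tau)\le\tau$. Then \eqref{epsM} holds, and Proposition \ref{apriori} gives $M(\tau,\e)\le C$ with $C$ independent of $\tau$.

We thus have a sequence of smooth solutions $u_j$ with $|u_j|_{C^2(\ol\Omega)}\le C$, whose densities converge uniformly to $f$ and $g$. Along a subsequence, $u_j\to u$ in $C^1(\ol\Omega)$ and $T_j\to T=Y(x,Du)$ uniformly. The limit satisfies \eqref{est}, pushes $f$ forward to $g$, and maps $\ol\Omega$ onto $\ol{\Omega^*}$ and $\partial\Omega$ onto $\partial\Omega^*$. The graph of each $T_j$ is $c$-cyclically monotone, hence so is the graph of $T$. Therefore $T$ is optimal \cite[Theorem 5.10]{V}. By (A1), the optimal map is unique up to a set of $f\,dx$-measure zero \cite[Theorem 10.28]{V}.
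\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Case (i), and the first assertion of (iii), are contained in Theorem \ref{main2}. If $\alpha=\beta$ in (iii), the theorem also applies with $x$ and $y$ interchanged, since (A3w) is symmetric in the two variables \cite{MTW,V}. The resulting Lipschitz map is the inverse of $T$.

For (ii) we use the lemma of Fefferman-Phong \cite{FP}, proved in detail in \cite{G}: a nonnegative, compactly supported $C^{3,1}$ function on $\mathbb R^n$ is a finite sum of squares of locally $C^{1,1}$ functions. After a cutoff, $f_0=\sum h_i^2$ near $\ol\Omega$ with $h_i\in C^{1,1}$. Then
\[
\sqrt{f_0}=\sup_{|a|\le1}\sum a_ih_i
\]
is Lipschitz and semiconvex, so $\varphi=\sqrt{f_0}$ satisfies \eqref{data}.
\end{proof}

\section{Optimality of the assumptions}

In this section $c=x\cdot y$ and $\Omega=\Omega^*=B$ is the unit ball.

First let $f$ and $g$ be constant multiples of $(1-|x|^2)^\alpha$ and $(1-|y|^2)^\beta$. The optimal map is radial, and the balance of mass shows that $1-|T(x)|$ is comparable to $(1-|x|)^{(1+\alpha)/(1+\beta)}$ near $\partial B$. So $T$ is not Lipschitz if $\alpha<\beta$.

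For the power $n-1$ we use the density of Wang \cite{W}, with an argument suited to the transport problem.

\begin{proposition}\label{sharp}
For every $0<\ell<n-1$ there is a nonnegative $\varphi\in C^{1,1}(\ol B)$ such that the optimal map from $f=\varphi^\ell$ to a constant density on $B$ does not agree $f\,dx$-almost everywhere with any Lipschitz map.
\end{proposition}

\begin{proof}
Choose $a>1$ with
\begin{equation}\label{a}
a\ell<(a-1)(n-1).
\end{equation}
Let $h\in C^\infty(\mathbb R)$ be even, positive on $(-1,1)$ and zero elsewhere. For $x=(x',x_n)$ put
\[
\varphi(x)=|x'|^{2a}\,h\big(x_n/|x'|^a\big),\qquad\varphi(0,x_n)=0 .
\]
This function is smooth away from the origin, with $D\varphi=O(|x'|^a)$ and $D^2\varphi$ bounded. So $\varphi\in C^{1,1}(\ol B)$. The support of $f$ is $E=\{x\in\ol B:|x_n|\le|x'|^a\}$.

Suppose the optimal map has a representative $T=(T',T_n)$ on $E$ with Lipschitz constant $L_0$. Then $T(E)=\ol B$ and $T$ is monotone on $E$. By uniqueness, $T$ commutes with orthogonal transformations of $x'$ and with the reflection in $x_n$. In particular, $T(0)=0$ and $|T_n(z)|\le L_0|z_n|$ on $E$.

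Let $x\in E$ satisfy $T'(x)=0$ and $R=|x'|>0$, and put $s=T_n(x)$. Then $T(R\omega,\pm x_n)=(0,\pm s)$ for every unit vector $\omega\in\mathbb R^{n-1}$. For $z\in E$, monotonicity gives
\[
T'(z)\cdot(R\omega-z')\le(T_n(z)\mp s)(z_n\mp x_n).
\]
Take $\omega$ in the direction of $T'(z)$ and average over the two signs. We obtain
\begin{equation}\label{mono}
|T'(z)|\le\frac2R\big(L_0z_n^2+sx_n\big)\quad\mbox{for }z\in E,\ |z'|\le R/2 .
\end{equation}

Let $E_t=E\cap\{|z'|\le t\}$. We claim that there are arbitrarily small $t>0$ with
\begin{equation}\label{box}
|T'|\le Ct^{2a-1},\qquad|T_n|\le Ct^a\quad\mbox{on }E_t,
\end{equation}
where $C$ depends only on $a$ and $L_0$. The second bound holds for every $t$. If $T(x)=0$ for some $x\in E\setminus\{0\}$, the first follows from \eqref{mono} for all $t\le R/2$. Otherwise, take $x\in E$ with $T(x)=(0,s)$ and let $s\downarrow0$. By compactness $x\to0$, and $x'\ne0$. Since $sx_n\le L_0R^{2a}$, \eqref{mono} gives the first bound with $t=R/2\to0$. This proves the claim.

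For small $t$ as in \eqref{box}, the balance of mass yields
\[
\kappa\,t^{2a\ell+a+n-1}\le\int_{E_t}f\le\int_{T(E_t)}g\le Ct^{(2a-1)(n-1)+a}.
\]
Letting $t\to0$ contradicts \eqref{a}.
\end{proof}

\end{document}
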